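\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}\newcommand{\sI}{\mathcal{I}}
\newcommand{\ol}{\overline}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tor}{{\operatorname{tors}}}\newcommand{\is}{{\operatorname{is}}}
\renewcommand{\div}{\operatorname{div}}
\def\gen#1{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse problem for the intrinsic subgroup]
{The inverse problem for the torsion and the intrinsic subgroup of a Jacobian}
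\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion part of the Picard group of a curve over a field $k$ carries a symmetric pairing with values in $k^\times\otimes\Q/\Z$, whose kernel is called the intrinsic subgroup. Over any given number field, we show that every finite abelian group with any such pairing is the full rational torsion of an absolutely simple Jacobian. This holds in every genus above a bound polynomial in the exponent and the rank of the group. We also show that every finite abelian group on two generators, with any prescribed intrinsic subgroup, occurs for an elliptic curve over some number field. This answers a question of Greene.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically irreducible curve over a field $k$. Yamazaki, Yang, Yoo and Yu \cite{YYYY} attach to $X$ a symmetric biadditive pairing
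\begin{equation}\label{eq:pairing}
\gen{\cdot,\cdot}:\Pic(X)_\Tor\times\Pic(X)_\Tor\to k^\times\otimes\Q/\Z,
\end{equation}
a variant of the pairing of Frey and R\"uck \cite{FR}. If $D$ and $E$ have disjoint supports and $nD=\div(f)$, then $\gen{[D],[E]}=f(E)\otimes\frac1n$. Its kernel $\Pic(X)_\Tor^\is$ is the \emph{intrinsic subgroup}. Refining Mazur's theorem \cite{Mazur}, they list the pairs $(E(\Q)_\Tor,E(\Q)_\Tor^\is)$ for elliptic curves over $\Q$. In that case the intrinsic subgroup is cyclic of order at most five.

One may ask which restrictions survive when the genus or the field is allowed to vary. Our main theorem says that none survives in large genus, even for the values of the pairing.

\begin{theorem}\label{thm:main}
Let $k$ be a number field. Let $A$ be a finite abelian group generated by $r\ge1$ elements and killed by $n\ge2$, and let $\psi:A\times A\to k^\times\otimes\Q/\Z$ be symmetric and biadditive. For every integer
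\[ g\ge 160000\,n(n+r)^2 \]
there are infinitely many curves $X$ of genus $g$ over $k$, mutually non-isomorphic over $\ol k$, whose Jacobians $J$ satisfy the following.
\begin{enumerate}
\item $X(k)\ne\emptyset$, so that $\Pic(X)_\Tor=J(k)_\Tor$.
\item $\End(J_{\ol k})=\Z$. In particular $J$ is absolutely simple.
\item There is an isomorphism $\alpha:A\to J(k)_\Tor$ with $\gen{\alpha(a),\alpha(b)}=\psi(a,b)$ for all $a,b\in A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k,A,g$ be as above and let $B$ be any subgroup of $A$. Then $(A,B)$ is isomorphic to $(\Pic(X)_\Tor,\Pic(X)_\Tor^\is)$ for infinitely many curves $X$ of genus $g$ over $k$ with absolutely simple Jacobian.
\end{corollary}

The second theorem fixes the genus and varies the field. It answers an existence question raised in the last section of Greene's paper \cite{Greene}.

\begin{theorem}\label{thm:ell}
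Let $A$ be a finite abelian group generated by two elements and $B$ a subgroup. There are a number field $k$ and an elliptic curve $E$ over $k$ with $(E(k)_\Tor,E(k)_\Tor^\is)\cong(A,B)$.
\end{theorem}

This includes $A=B=(\Z/2\Z)^2$. Over $\Q$ that pair is excluded in \cite{YYYY}, because it forces a rational point of order four.

Earlier constructions in arbitrary genus mostly give a prescribed \emph{subgroup} of the torsion. Flynn \cite{Flynn} and Lepr\'evost \cite{Lep} construct points of prescribed order on hyperelliptic Jacobians, and superelliptic curves give $(\Z/n\Z)^r$ (see \cite{Levin}). For genus two and three, see \cite{HLP,BNSS}. Producing torsion classes from a variety with a given finite fundamental group is an idea of Godeaux and Serre \cite{SerreTop}. Our computation of the Picard group of a generic fibre is of a standard kind (compare \cite{Shioda}). The new point is the control of the pairing through the singular points of a surface. We prove nothing about the case where both the field and the genus $g\ge2$ are fixed, which contains the open uniform boundedness problem.

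The proof of Theorem \ref{thm:main} runs as follows. In \S\ref{s:pair} we show that, as a curve $F=0$ moves on a normal surface, the pairing of torsion classes coming from the surface depends only on the values of $F$ at the singular points. In \S\ref{s:surf} we construct a cyclic cover of the plane whose class group has torsion $A$, and whose singular points supply all symmetric forms on $A$. Prescribing $\psi$ then becomes a \emph{linear} condition on $F$. We study the resulting linear system in \S\ref{s:lin} and specialize in \S\ref{s:end}. Theorem \ref{thm:ell} is proved independently in \S\ref{s:ell}.

\subsection*{Notation and convention}
All fields have characteristic zero. The group $k^\times\otimes\Q/\Z$ is written additively. Its elements killed by $m$ are those of the form $c\otimes\frac1m$, since $k^\times$ modulo roots of unity is torsion-free. For a zero-cycle $z=\sum e_jP_j$ and a function $f$ invertible at each $P_j$, we put $f(z)=\prod N_{k(P_j)/k}(f(P_j))^{e_j}$. We write $\Cl$ for the Weil divisor class group.

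\section{The pairing for curves on a singular surface}\label{s:pair}

Let $S$ be a geometrically integral normal projective surface over $k$ on which every Weil divisor has a Cartier multiple. Let $D,E$ be divisors without common component, with $mD$ Cartier. For a closed point $s$, let $(D\cdot E)_s\in\Q$ be $1/m$ times the coefficient of $s$ in the zero-cycle $(mD)\cdot E$. This number is symmetric in $D$ and $E$, and it is an integer if either is Cartier at $s$. Hence it induces a symmetric biadditive form
\[ \lambda_s:\Cl(S)\times\Cl(S)\to\Q/\Z. \]
This form factors through $\Cl(\sO_{S,s})$, and so it vanishes when $s$ is a smooth point.

\begin{proposition}\label{prop:formula}
Let $F,F_*$ be sections of a line bundle on $S$. Suppose that their zero schemes $X,X_*$ are smooth geometrically irreducible curves in the smooth locus of $S$. Then for $a,b\in\Cl(S)_\Tor$ we have
\[
\gen{a|_X,b|_X}-\gen{a|_{X_*},b|_{X_*}}
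=\sum_{s\ \mathrm{singular}}N_{k(s)/k}\Bigl(\frac{F}{F_*}(s)\Bigr)\otimes\lambda_s(a,b).
\]
\end{proposition}

\begin{proof}
Represent $a$ by a divisor $D$ having neither $X$ nor $X_*$ as a component. The set $|D|\cap(X\cup X_*)$ consists of finitely many smooth points. We may therefore represent $b$ by a divisor $E$ which avoids this set and shares no component with $D$, $X$ or $X_*$. Write $nD=\div(f)$ and $\varphi=F/F_*$. The left side is
\[ \frac{f(E\cdot X)}{f(E\cdot X_*)}\otimes\frac1n. \]
On the normalization $C$ of a component of $E$, the functions $f$ and $\varphi$ have disjoint divisors. Weil reciprocity gives $f(\div_C\varphi)=\varphi(\div_Cf)$. Multiplying over the components of $E$ with their multiplicities, we get
\[
\frac{f(E\cdot X)}{f(E\cdot X_*)}=\prod_{s\in|D|\cap|E|}N_{k(s)/k}(\varphi(s))^{\,n(D\cdot E)_s}.
\]
After tensoring with $1/n$, the smooth points contribute zero.
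\end{proof}

\section{A cyclic cover of the plane}\label{s:surf}

Until the end of \S\ref{s:end}, we keep the data of Theorem \ref{thm:main}. Write
\[ A=\bigoplus_{i=1}^r\Z/n_i\Z\quad(n_i\mid n), \]
and put $n_0=n_{r+1}=n$.

\subsection{Interpolation}
Call a finite subscheme $W\subset\P^2$ \emph{$a$-regular} ($a\ge1$) if $H^1(\sI_W(a-1))=0$. By Castelnuovo--Mumford regularity, $\sI_W(e)$ is then globally generated for $e\ge a$, and $W$ imposes independent conditions on forms of degree $e\ge a-1$. We use three standard facts.
\begin{itemize}
\item The scheme defined by $\mathfrak m_P^m$ is $m$-regular.
\item The set of nodes of a nodal curve of degree $\beta$ is $2\beta$-regular. Indeed it lies in the complete intersection of two general polars.
\item A disjoint union of an $a$-regular and a $b$-regular scheme is $(a+b)$-regular. To see this, multiply by a form vanishing on one of them and nowhere on the other.
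\end{itemize}

\subsection{Construction}
Choose $r+2$ general lines $C_*,C_1,\dots,C_{r+1}$ over $k$, all of whose intersection points lie in $\A^2$. Let $\ell_i\in k[x,y]$ be an equation of $C_i$. Put $P_{0j}=C_*\cap C_j$, and $P_{ij}=C_i\cap C_j$ for $1\le i<j$. Choose distinct $Q_1,\dots,Q_4\in\A^2(k)$ off these lines. The set $W_0$ of all these points is $(2r+8)$-regular. Fix $d$ with
\[ 2r+8\le d<2r+8+n,\qquad d+\sum_{i=1}^{r+1}\frac n{n_i}\equiv0\pmod n. \]

\begin{lemma}\label{lem:f0}
There is $f_0\in k[x,y]$ of degree $d$, defining a smooth projective curve $C_0$ transverse to $C_1,\dots,C_{r+1}$, such that
\begin{enumerate}
\item $f_0(P_{0j})=0$ for all $j$;
\item $f_0\prod_{l\ne i,j}\ell_l^{n/n_l}$ takes the value $1$ at $P_{ij}$ for $1\le i<j\le r+1$;
\item $f_0\prod_l\ell_l^{n/n_l}$ takes the value $1$ at $Q_1,\dots,Q_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions prescribe a vector of values on $W_0$, and this vector is attained in degree $d$. Consider the linear system of polynomials whose vector of values is a multiple of it. This system contains $H^0(\sI_{W_0}(d))$, which generates $\sI_{W_0}(d)$. So its only base points are the $P_{0j}$, and there a general member is smooth with general tangent. Apply Bertini's theorem on $\P^2$ and on the lines $C_i$, and rescale.
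\end{proof}

The curve $C=C_0\cup\dots\cup C_{r+1}$ is nodal. Let $Z$ be its set of nodes and $\beta$ its degree, so that $12\le\beta\le n+3r+8$. Let $\pi:S\to\P^2$ be the normalization in the extension
\begin{equation}\label{eq:cover}
z^n=f_0\prod_{i=1}^{r+1}\ell_i^{n/n_i}.
\end{equation}
It is geometrically integral of degree $n$. It is \'etale outside $C$ and has ramification index $n_i$ along $C_i$. Write $\pi^*C_i=n_iR_i$, $H=\pi^*\sO(1)$ and $\Sigma=\pi^{-1}(Z)_{\rm red}$.

By the theory of cyclic covers (\cite[III.5]{BHPV}, \cite[\S3]{EV}), $S$ is smooth outside $\Sigma$ and has at worst cyclic quotient singularities. Moreover
\begin{equation}\label{eq:push}
\pi_*\sO_S=\bigoplus_{j=0}^{n-1}\sO(-d_j),\qquad 0\le d_j\le\beta.
\end{equation}
We have $H^2=n$, and $-3n\le K_S\cdot H\le n\beta$ by the Hurwitz formula. Let $q_\nu\in S(k)$ be the point above $Q_\nu$ with $z=1$.

\subsection{The torsion of the class group}
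For $1\le i\le r$, let $a_i\in\Cl(S)$ be the class of $R_i-(n/n_i)R_{r+1}$. Since $n_i$ times this divisor is $\div(\ell_i/\ell_{r+1})$, the $a_i$ define a homomorphism $A\to\Cl(S)_\Tor$.

\begin{proposition}\label{prop:tors}
The \'etale fundamental group of $(S\setminus\Sigma)_{\ol k}$ is finite, and $A\to\Cl(S_{\ol k})_\Tor$ is an isomorphism.
\end{proposition}

\begin{proof}
We work over $\ol k$. A connected finite \'etale cover of $S\setminus\Sigma$ gives an extension of $\ol k(x,y)$ that is unramified outside $C$ and has ramification index $n_i$ along $C_i$. By Fulton's theorem \cite{Fulton}, every finite \'etale cover of the complement of a nodal plane curve is abelian. By Kummer theory, the extension therefore lies in the field generated by the radicals
\[
f_0^{t_0}\prod_{i=1}^{r+1}\ell_i^{t_i},\qquad t_i\in\tfrac1{n_i}\Z/\Z,\quad dt_0+\sum_{i\ge1}t_i=0.
\]
Here $t_0,\dots,t_r$ determine $t_{r+1}$, so this field has degree $n|A|$. Thus $|\pi_1(S\setminus\Sigma)|\le|A|$. The units on $S\setminus\Sigma$ are constant, so $\Cl(S)[m]=H^1(S\setminus\Sigma,\mu_m)$ for all $m$. Hence $|\Cl(S)_\Tor|\le|A|$.

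It remains to prove injectivity. If $\sum e_ia_i=0$, then $\prod_{i\le r}(\ell_i/\ell_{r+1})^{e_in/n_i}$ is an $n$-th power in $\ol k(S)$. So it equals the $j$-th power of the right side of \eqref{eq:cover}, for some $j$, times an $n$-th power in $\ol k(x,y)$. The order along $C_0$ gives $n\mid j$. The order along $C_i$ then gives $n_i\mid e_i$.
\end{proof}

\subsection{The local forms}
We now regard $A$ as a subgroup of $\Cl(S)$.

\begin{proposition}\label{prop:forms}
There are points $s_{ij}\in\Sigma(k)$ above $P_{ij}$, for $0\le i<j\le r$, such that every symmetric biadditive map $A\times A\to k^\times\otimes\Q/\Z$ has the form $\sum c_{ij}\otimes\lambda_{s_{ij}}$ with $c_{ij}\in k^\times$.
\end{proposition}

\begin{proof}
Let $m=\operatorname{lcm}(n_i,n_j)$. The geometric points above $P_{ij}$ form one $\mu_n$-orbit. Each is fixed by the inertia groups of $C_i$ and $C_j$, hence by $\mu_m$. So there are at most $n/m$ of them.

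If $i=0$, there is just one, and it is rational. If $i\ge1$, the function $w=z^m/(\ell_i^{m/n_i}\ell_j^{m/n_j})$ satisfies
\[ w^{n/m}=f_0\prod_{l\ne i,j}\ell_l^{n/n_l}. \]
By Lemma \ref{lem:f0}(2), $w$ identifies the fibre with $\mu_{n/m}$. We let $s_{ij}$ be the point with $w=1$.

In both cases there are exactly $n/m$ points. By the projection formula, the local intersection numbers of $R_i$ and $R_j$ at these points add up to $n/(n_in_j)$. They are equal to each other by symmetry, so
\[ (R_i\cdot R_j)_{s_{ij}}=\frac1{\gcd(n_i,n_j)}. \]
The class $a_l$ is locally trivial at $s_{ij}$ unless $l\in\{i,j\}$, and in that case it is locally the class of $R_l$. Near $s_{0j}$ we also have $\div(z)=R_0+R_j$. Therefore
\[
\lambda_{s_{ij}}(a_i,a_j)=\frac1{\gcd(n_i,n_j)}\quad(i\ge1),\qquad
\lambda_{s_{0j}}(a_j,a_j)=-\frac1{n_j}.
\]

Now take a symmetric biadditive map. For $1\le i<j$, its value on $(a_i,a_j)$ is killed by $\gcd(n_i,n_j)$. Among our forms, only $\lambda_{s_{ij}}$ can be non-zero on this pair, so we choose $c_{ij}$ to match the value. Next, $\lambda_{s_{0j}}$ vanishes on all pairs of generators except $(a_j,a_j)$. We choose $c_{0j}$ to correct that diagonal value, which is killed by $n_j$.
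\end{proof}

\section{The linear system}\label{s:lin}

Let $S'\to S$ be the blow-up at $q_1,\dots,q_4$, with exceptional curves $E_1,\dots,E_4$. We regard $\Sigma$ as a subscheme of $S'$ and put $U=S'\setminus\Sigma$.

\subsection{Choice of the line bundle}

\begin{lemma}\label{lem:gen}
Let $L=eH-\sum m_\nu E_\nu$ with $m_\nu\ge0$ and $e\ge3\beta+\sum m_\nu$. Then $\sI_\Sigma\otimes L$ is globally generated, and $H^0(S',L)\to H^0(\Sigma,L|_\Sigma)$ is surjective.
\end{lemma}

\begin{proof}
Let $W$ be the union of $Z$ and the schemes defined by $\mathfrak m_{Q_\nu}^{m_\nu}$. It is $(2\beta+\sum m_\nu)$-regular. Put $\sI=\sI_\Sigma\prod\mathfrak m_{q_\nu}^{m_\nu}\subset\sO_S$. By \eqref{eq:push}, $\pi_*\sI$ contains $\bigoplus\sI_W(-d_j)$, and the quotient has finite support. Hence
\[ H^1(\pi_*\sI(e-1))=H^2(\pi_*\sI(e-2))=0. \]
By regularity, $\pi_*\sI(e)$ is globally generated and has no $H^1$. Since $\pi$ is finite, the same holds for $\sI(eH)$. Both assertions follow.
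\end{proof}

By \eqref{eq:push}, $M=(\beta+1)H$ is very ample on $S$. The proof above shows that $(\prod\mathfrak m_{q_\nu})((3\beta+4)H)$ is globally generated. Adding $M$, we see that
\[ L_1=(4\beta+5)H-\sum E_\nu \]
is very ample on $S'$.

\begin{lemma}\label{lem:genus}
There are integers $m_1,m_2,m_3\ge1$, $m_4=1$ and $e\ge10\beta+\sum m_\nu$ such that a smooth irreducible curve in $U$ of class $L=eH-\sum m_\nu E_\nu$ has genus $g$.
\end{lemma}

\begin{proof}
By adjunction the genus is $\gamma(e)-\sum m_\nu(m_\nu-1)/2$, where
\[ \gamma(e)=1+\tfrac12(ne^2+eK_S\cdot H)\in\Z. \]
Put $e_0=400(n+r)$. Then $e_0\ge20\beta$ and $\gamma(e_0)\le ne_0^2\le g$. Take the least $e\ge e_0$ with $\gamma(e)\ge g$. Since $\gamma(e)-\gamma(e-1)\le2ne$, we have $0\le\gamma(e)-g\le2ne$.

By Gauss's theorem on triangular numbers, $\gamma(e)-g=\sum_{\nu\le3}m_\nu(m_\nu-1)/2$ with $1\le m_\nu\le1+2\sqrt{ne}$. As $e\ge400n$, we get $\sum_{\nu\le4}m_\nu\le4+6\sqrt{ne}\le e/2$. Also $10\beta\le e/2$.
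\end{proof}

We fix this $L$. It can be written as
\begin{equation}\label{eq:L}
L=2M+L_1+L_2,
\end{equation}
where $L_2$ satisfies the hypothesis of Lemma \ref{lem:gen}. For a nowhere vanishing section $\sigma$ of $L|_\Sigma$, put
\[ V=\{F\in H^0(S',L):F|_\Sigma\in k\sigma\}. \]
Let $\Lambda$ be the projective space of curves $X_F=\{F=0\}$ with $F\in V$. In the rest of this section we extend scalars to $\ol k$.

\subsection{Singular members}
By Lemma \ref{lem:gen} and \eqref{eq:L}, $\Lambda$ has no base points, and it separates points and tangent vectors on $U$. So its general member is a smooth irreducible curve in $U$.

\begin{lemma}\label{lem:sing}
\begin{enumerate}
\item Some member of $\Lambda$ is an integral curve in $U$ whose only singularity is one node.
\item Outside a closed subset of codimension at least two, every member is integral.
\item The generic member has semistable reduction at every codimension one point of $\Lambda$.
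\end{enumerate}
\end{lemma}

\begin{proof}
The members meeting $\Sigma$ form a hyperplane $\Lambda_0$. Let $\Delta$ be the closure of the set of members that are singular at some point of $U$. It is irreducible, being dominated by a projective bundle over $U$. Members outside $\Lambda_0\cup\Delta$ are smooth and connected. So it suffices to examine the generic points of $\Delta$ and $\Lambda_0$.

Take $p\in U\setminus\bigcup E_\nu$. The sections in $V$ singular at $p$ include
\[ H^0(\mathfrak m_pM)\cdot H^0(\mathfrak m_pM)\cdot H^0(L_1)\cdot H^0(\sI_\Sigma L_2). \]
These generate $\mathfrak m_p^2\sI_\Sigma L$ and define a birational map. There is also a section in $V$ singular at $p$ and non-zero on $\Sigma$. To get it, choose the first three factors nowhere zero on $\Sigma$, and the last in $H^0(L_2)$ with suitable values there.

By Bertini's theorem, a general member singular at $p$ is integral, lies in $U$, has a node at $p$, and is smooth elsewhere. This proves (1). Being integral with at worst nodes is an open condition, so this also settles the generic point of $\Delta$.

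The system $\Lambda_0$ generates $\sI_\Sigma L$ and defines a birational map, so its general member is integral. Let $S''\to S'$ be the minimal resolution. Over a cyclic quotient singularity, the exceptional divisor is a chain of smooth rational curves. The maximal ideal pulls back to the ideal of the fundamental cycle \cite{Artin}, which here is the reduced chain. So a general member of $\Lambda_0$ pulls back to a reduced normal crossing divisor on $S''$. The universal divisor in $S''\times\Lambda$ is thus a semistable model at the generic point of $\Lambda_0$.
\end{proof}

\subsection{The generic member}
Let $K=\ol k(\Lambda)$, let $X_K$ be the generic member, and let $J_K$ be its Jacobian. Since $L\cdot E_4=1$, the curve $X_K$ has a $K$-point.

\begin{proposition}\label{prop:generic}
Restriction gives an isomorphism $A\cong J_K(K)_\Tor$, and $\End(J_{\ol K})=\Z$.
\end{proposition}

\begin{proof}
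The incidence variety $\mathcal X\subset U\times\Lambda$ is a projective bundle over $U$. So $\Pic(\mathcal X)=\Pic(U)\oplus\Z h$, where $h$ is the hyperplane class of $\Lambda$. The group $\Pic(X_K)$ is the quotient of $\Pic(\mathcal X)$ by the prime divisors not dominating $\Lambda$. By Lemma \ref{lem:sing}(2), these are exactly the pull-backs of the prime divisors of $\Lambda$. Hence
\[ \Pic(X_K)=\Pic(U)=\Cl(S_{\ol k})\oplus\Z^4. \]
The first assertion follows from Proposition \ref{prop:tors}.

The group $\Gal(\ol K/K)$ acts on $\End(J_{\ol K})$ through a finite quotient. By Lemma \ref{lem:sing}(3), inertia at any codimension one point acts unipotently on the Tate module. It therefore acts trivially on $\End(J_{\ol K})$. By purity of the branch locus and simple connectedness of $\Lambda$, all endomorphisms are defined over $K$.

Now consider
\[ \mathcal Y=\{(p,p',X_F)\in U\times U\times\Lambda: p\ne p',\ F(p)=F(p')=0\}. \]
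This is a projective bundle over the complement of the diagonal in $U\times U$. Its generic fibre over $\Lambda$ is the complement of the diagonal in $X_K\times X_K$.

By Proposition \ref{prop:tors}, $S''$ has finite fundamental group and hence trivial Albanese variety. So $\Pic(S''\times S'')$, and with it $\Pic(U\times U)$, is generated by pull-backs from the two factors. It follows that $\Pic(X_K\times X_K)$ is generated by the diagonal and pull-backs from the factors. As $X_K$ has a rational point, every endomorphism of $J_K$ is induced by a divisor on $X_K\times X_K$. Thus $\End(J_K)=\Z$.
\end{proof}

\section{End of the proof}\label{s:end}

\subsection{Prescribing the pairing}
Choose $F_*\in H^0(S',L)$ over $k$ whose zero scheme is a smooth geometrically irreducible curve in $U$. Let $\psi_*$ be the pairing on $A$ obtained by restriction to this curve. By Proposition \ref{prop:forms}, we can write
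\[ \psi-\psi_*=\sum c_{ij}\otimes\lambda_{s_{ij}}. \]
Define $\sigma$ to be $c_{ij}F_*$ at $s_{ij}$, and $F_*$ at the other points of $\Sigma$. Let $\Lambda$ be the corresponding system, and $\Lambda^\circ$ the open set of smooth members contained in $U$.

Every point of $\Lambda^\circ(k)$ has an equation $F$ with $F|_\Sigma=\sigma$. The curve $X_F$ has genus $g$ and contains the rational point $X_F\cap E_4$. Let $J_F$ be its Jacobian. By Proposition \ref{prop:formula} applied to $S'$, the restriction map $\alpha_F:A\to J_F(k)_\Tor$ satisfies
\[ \gen{\alpha_F(a),\alpha_F(b)}=\psi(a,b). \]
It is injective by Proposition \ref{prop:generic}, because torsion sections of an abelian scheme specialize injectively in characteristic zero.

\subsection{Specialization}
Fix $F_1\in\Lambda^\circ(k)$, and spread out $\Lambda^\circ$, the relative Jacobian and $F_1$ over a localization of the ring of integers of $k$. Choose two primes $v_1,v_2$ of this ring with different residue characteristics. If $F\equiv F_1$ modulo both, then $J_F$ has the same good reduction as $J_{F_1}$ at both. So $|J_F(k)_\Tor|$ divides the product $N$ of the numbers of points on these two reductions.

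Let $\Pi$ be the image of $\pi_1(\Lambda^\circ)$ acting on the $N$-torsion and the $2$-adic Tate module of the relative Jacobian. It is a compact $2$-adic Lie group. By Serre's form of Hilbert irreducibility \cite[\S10.6]{SerreMW}, the image of $\Gal(\ol k/k)$ at $F$ is all of $\Pi$ for $F$ outside a thin set. The complement of a thin set is dense in $\Lambda(k_{v_1})\times\Lambda(k_{v_2})$ \cite[\S3.5]{SerreGT}. So we may choose such an $F$ congruent to $F_1$ modulo $v_1$ and $v_2$.

For this $F$, the group $J_F(k)_\Tor=J_F(k)[N]$ consists of the $\Pi$-invariant $N$-torsion points. Its order is at most $|J_K(K)_\Tor|=|A|$, so $\alpha_F$ is an isomorphism.

An endomorphism of $(J_F)_{\ol k}$ commutes with an open subgroup of $\Pi$. We apply Faltings' theorem (Tate's conjecture for endomorphisms) over finite extensions of $k(\Lambda)$ \cite[Chapter VI]{FW}. With Proposition \ref{prop:generic}, it shows that the commutant of such a subgroup on the Tate module is $\Z_2$. Hence $\End((J_F)_{\ol k})=\Z$.

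Finally, Lemma \ref{lem:sing}(1) gives a singular stable member, so the map from $\Lambda^\circ$ to the moduli space of curves is not constant. Any finite union of its fibres can be added to the thin set. We therefore obtain infinitely many $\ol k$-isomorphism classes. Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $A/B=\bigoplus_j\Z/t_j\Z$, with coordinate maps $\chi_j:A\to\Z/t_j\Z$. Choose distinct finite places $w_j$ and elements $c_j\in k^\times$ with $w_i(c_j)=\delta_{ij}$. Put
\[ \psi(a,b)=\sum_jc_j\otimes\frac{\chi_j(a)\chi_j(b)}{t_j}. \]
Applying the valuations $w_j$ shows that the kernel of $\psi$ is $B$. Now use Theorem \ref{thm:main}.
\end{proof}

\section{Elliptic curves over number fields}\label{s:ell}

\subsection{The pairing as a cocycle}
Let $E$ be an elliptic curve over $k$. Kummer theory identifies $k^\times\otimes\Q/\Z$ with $H^1(k,\mu(\ol k))$. The following description is classical (compare \cite[X.1]{Sil}).

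\begin{lemma}\label{lem:cocycle}
Let $a,b\in E(k)[n]$ and $nb'=b$. Then $\gen{a,b}$ is the class of $\tau\mapsto e_n(\tau b'-b',a)$, where $e_n$ is the Weil pairing.
\end{lemma}

\begin{proof}
Choose $f,u\in k(E)$ with $\div(f)=n(a)-n(O)$ and $f\circ[n]=u^n$. Let $P\in E(k)$, let $t\in k(E)$ be a uniformizer at $P$, and let $nP'=P$. Let $\theta(P')$ be the leading coefficient of $u$ at $P'$ with respect to $t\circ[n]$. Then $\theta(P')^n$ is the leading coefficient of $f$ at $P$.

Translation by $Q\in E[n]$ fixes $t\circ[n]$ and multiplies $u$ by $e_n(Q,a)$. Hence $\tau\theta(P')/\theta(P')=e_n(\tau P'-P',a)$. By \cite[\S2.1]{YYYY}, $\gen{a,b}$ is the ratio of the leading coefficients of $f$ at $b$ and $O$, tensored with $1/n$. Take $P'=b'$ and $P'=O$.
\end{proof}

Fix a prime $p$, put $T=\Z_p^2$, and identify $E[p^\infty]$ with $\Q_p^2/T$. Let $\omega$ be the determinant form. For rational points $a,b$ of $p$-power order, choose lifts $\tilde a,\tilde b\in\Q_p^2$. The lemma shows that $\gen{a,b}$ is inflated from the cocycle
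\[ c_{a,b}(\gamma)=\omega((\gamma-1)\tilde b,\tilde a)\in\Q_p/\Z_p \]
on the $p$-adic Galois image, which acts on $\Q_p/\Z_p$ through $\det$. The same formula defines a cocycle on the whole stabilizer of $a$ and $b$ in $\GL_2(\Z_p)$.

\subsection{Proof of Theorem \ref{thm:ell}}
We first construct a suitable Galois image. For $p\nmid|A|$, put $\Gamma_p=\GL_2(\Z_p)$. For $p\mid|A|$, identify the $p$-part $A_p$ with $(p^{-i}\Z_p\oplus p^{-j}\Z_p)/T$, where $i+j\ge1$. Put
\begin{align*}
\gamma_p&=\begin{pmatrix}1&p^j\\-p^i&1\end{pmatrix},\\
N_p&=\{\delta\in\SL_2(\Z_p):\delta|_{A_p}=1,\ c_{a,b}(\delta)=0\text{ for all }a\in B_p,\ b\in A_p\}.
\end{align*}
The fixed group of $\gamma_p$ in $\Q_p^2/T$ is exactly $A_p$. The matrix $\gamma_p$ is unipotent modulo $p$ and has determinant $1+p^{i+j}$. So it generates a closed subgroup $G_p\cong\Z_p$ on which $\det$ is injective.

The group $N_p$ is open in $\SL_2(\Z_p)$. It is normalized by $G_p$, since $c_{a,b}(\gamma\delta\gamma^{-1})=\det(\gamma)c_{a,b}(\delta)$ when $\det\delta=1$. Thus $\Gamma_p=N_pG_p$ is open in $\GL_2(\Z_p)$, and $\Gamma_p/N_p\cong G_p$.

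By Greicius \cite{Greicius}, there is an elliptic curve $E$ over a number field whose adelic Galois image is $\GL_2(\widehat\Z)$. Let $k$ be the number field fixed by the open subgroup $\prod_p\Gamma_p$. Then $E(k)_\Tor=A$. Elements of coprime orders pair trivially, so we may determine the intrinsic subgroup one prime at a time.

Since $\Q_p/\Z_p$ is divisible and $\det\gamma_p\ne1$, we have $H^1(G_p,\Q_p/\Z_p)=0$. By inflation and restriction, for $a,b\in A_p$,
\[ \gen{a,b}=0\iff c_{a,b}|_{N_p}=0. \]
Hence $B_p$ is contained in the intrinsic subgroup.

Conversely, let $a\in A_p\setminus B_p$. Choose $\chi:A_p\to\Q_p/\Z_p$ with $\chi(B_p)=0$ and $\chi(a)\ne0$, and let $m$ be its order. Write $\chi=\omega(v,\cdot)$ with $v\in T$. The transvection $\delta(x)=x+m\,\omega(v,x)v$ fixes $A_p$, and
\[ c_{a',b}(\delta)=m\,\omega(v,\tilde b)\,\omega(v,\tilde a')\qquad(a',b\in A_p). \]
This vanishes for $a'\in B_p$, so $\delta\in N_p$. Taking $b$ with $\chi(b)=1/m$ gives $c_{a,b}(\delta)=\chi(a)\ne0$. Thus $a$ is not intrinsic, and $E(k)_\Tor^\is=B$. \qed

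\end{document}
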